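\documentclass[prc,twocolumn,showkeys,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bn}{{\bf n}}

\begin{document}

\title{On the ultimate reach of sterile neutrino oscillometry with extended sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size of a monochromatic neutrino source is usually taken to set the largest
mass splitting accessible to oscillometry. With free normalization, the smallest
$\sin^2 2\theta_{14}$ detectable with a spherical source grows as
$(\Delta m^2)^2$, or as $(\Delta m^2)^{3/2}$ if part of the source is discarded.
We show that the same source and target material can be arranged so that it grows
only as $(\Delta m^2)^{1/2}$. This is achieved by an array of small modules, and
also by a single layered source tuned to the oscillation length. We prove that,
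for detectors which locate the events but do not measure directions, no geometry
does better by more than a constant factor. For $^{51}$Cr and 60 t of liquid xenon
the estimated sensitivity after 55 days is $\sin^2 2\theta_{14}\approx0.05$ (99\%)
at 20 eV$^2$. The gain over a single spherical source is a factor of 2--4 between
20 and 40 eV$^2$.
\end{abstract}

\keywords{gallium anomaly, sterile neutrinos, oscillometry, electron capture
sources, Fourier restriction}
\maketitle

The BEST experiment found similar deficits of $^{51}$Cr neutrinos in its two
gallium zones \cite{BEST}. Interpreted as an oscillation into a sterile state,
its result corresponds to
\begin{equation}
\Delta m^2=3.3^{+\infty}_{-2.3}\ \mbox{eV}^2,\quad
\sin^22\theta_{14}=0.42^{+0.15}_{-0.17}.
\end{equation}
KATRIN has since excluded much of this region \cite{KATRIN}. The missing upper
limit on $\Delta m^2$, however, reflects a general difficulty of source
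experiments: an oscillation too fast to be resolved looks like an error in the
normalization.

Oscillometry removes this ambiguity by following the oscillation curve inside the
detector. Vergados, Giomataris and Novikov \cite{VGN} proposed to do so with an
electron capture source at the center of a spherical gaseous TPC. Their estimate,
$\sin^22\theta_{14}=0.05$ (99\%), is for a point source. It is derived from the
total number of events and so presupposes a known normalization. The curve itself
has been studied for indium \cite{LENS,CH}, liquid scintillator
\cite{SOX,Ciuffoli}, liquid xenon \cite{CHL}, a three-zone gallium target
\cite{BEST2} and target shells matched to the oscillation length \cite{Semenov}.
All these proposals use one compact source. The closest to the present work is
that of Coloma, Huber and Link \cite{CHL}, who leave the normalization free and
find that the source size dominates the uncertainty in the baseline. Similarly,
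Ref.~\cite{CH} takes the 10 cm size of the source as the shortest resolvable
oscillation length.

Here the geometry itself is the unknown. We impose only the following conditions:
\begin{itemize}
\item The neutrinos are monoenergetic and the specific activity is limited, so
that the active material has a volume $V=4\pi a^3/3$. It may be shaped, divided or
diluted at will. Thus the distribution $\rho$ of emission points obeys
$\int\rho=1$ and $0\le\rho\le1/V$.
\item The target fills an arbitrary region $D$ of volume $|D|=4\pi R^3/3$. It may
be disconnected or interleaved with the source.
\item The detector records the positions of the events, but not the directions of
the recoils. The recoil energy alone says nothing about the emission point.
\item The overall normalization is unknown, so that the evidence must come from
the oscillation pattern.
\end{itemize}

Our purpose is to find the best sensitivity allowed by these conditions when the
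oscillation length is shorter than the source. We first construct arrangements
which improve on the compact source by a power of $\Delta m^2$, and then prove
that this power is the best possible.

At short distances the survival probability is
\begin{equation}
P(L)=1-\frac s2(1-\cos kL),\qquad k=\frac{\Delta m^2}{2E_\nu},
\end{equation}
with $s=\sin^22\theta_{14}$. The events form a Poisson process of density
\begin{align}
\frac{dN}{d^3x}&=\Gamma\left[\left(1-\frac s2\right)\Phi_0+\frac s2\Phi_k\right],
\label{rate}\\
\Phi_k(\bx)&=\int d^3y\,\rho(\by)\frac{\cos k|\bx-\by|}{4\pi|\bx-\by|^2}.
\end{align}
Here $\Gamma=N_\nu n_e\sigma$ is the product of the number of emitted neutrinos,
the electron density and the cross section. Any other detection reaction merely
changes $\Gamma$. Note that $|\Phi_k|\le\Phi_0$. Also $\int_D\Phi_0\le R$, since
each emission point gives the most events when it is the center of a spherical
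target. The number of events is therefore at most
\begin{equation}
N_0=\Gamma R .
\end{equation}

To measure how many of these events are useful, put
$h=\int_D\Phi_k/\int_D\Phi_0$ and $g=\Phi_k/\Phi_0-h$, and define
\begin{equation}
\Neff=2\Gamma\int_Dg^2\Phi_0\le2\Gamma\int_D\frac{\Phi_k^2}{\Phi_0}.
\label{neff}
\end{equation}
The sum of $g$ over the observed events has mean $s\Neff/4$ and variance at most
$\Neff/2$. For $s=0$ its mean vanishes whatever the value of $\Gamma$. To leading
order in $s$ it gives $\Delta\chi^2=s^2\Neff/8$. With the conventional 99\% value
$\Delta\chi^2=9.21$ the sensitivity is
\begin{equation}
s_{99}=8.6/\sqrt{\Neff}.
\label{s99}
\end{equation}

No other analysis can change this scaling. Compare Eq.~(\ref{rate}) with the
unoscillated density $\Gamma'\Phi_0$, where
$\Gamma'=\Gamma(1-s/2+hs/2)\ge\Gamma(1-s)$. The two differ by
$\Gamma sg\Phi_0/2$. By $\ln u\le u-1$, the relative entropy of the two Poisson
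processes is at most
\begin{equation}
\int_D\frac{(\Gamma sg\Phi_0/2)^2}{\Gamma'\Phi_0}\le\frac{s^2\Neff}{8(1-s)}.
\end{equation}
Resolution, inefficiency and background can only reduce it. A test with both
error probabilities below $\eta<1/2$ needs a relative entropy of at least
$(1-2\eta)\ln[(1-\eta)/\eta]$. Hence $s$ must be at least of order
$\Neff^{-1/2}$.

The problem is thus to maximize $\Neff$. We will prove that, for $ka\ge1$,
\begin{equation}
0.8\,\frac{N_0}{ka}\le\sup_{\rho,D}\Neff\le C\,\frac{N_0}{ka}.
\label{main}
\end{equation}
Throughout, $C$ denotes an absolute constant, not always the same one. The upper
bound holds for all $k$, $a$ and $R$. The lower bound holds once $R/a$ exceeds an
absolute constant.

Consider first the customary source, a uniform ball of radius $a$. At a distance
$r>a$ from its center, integration over shells of equal baseline $L=r+u$ gives
\begin{equation}
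\Phi_k=\frac1{4Vr}\int_{-a}^aw(u)\cos k(r+u)\,du,
\label{ball}
\end{equation}
with $w=(a^2-u^2)/(r+u)$. The function $w$ is concave and vanishes at both ends.
Two integrations by parts therefore bound the integral by
$2[w'(-a)-w'(a)]/k^2=8ar/[k^2(r^2-a^2)]$. Since $\int w\ge4a^3/3r$, we have
$|\Phi_k|\le8\Phi_0/(ka)^2$ for $r\ge2a$. Any target in that region has
\begin{equation}
\Neff\le128\,N_0/(ka)^4,
\label{ballbound}
\end{equation}
so that $s_{99}$ grows at least as $(\Delta m^2)^2$. Expanding $1/(r+u)$ in
Eq.~(\ref{ball}) we also find, uniformly in $k$,
\begin{align}
\Phi_k&=\frac{F(ka)\cos kr+O(a/r)}{4\pi r^2},\nonumber\\
F(z)&=3(\sin z-z\cos z)/z^3 .
\label{F}
\end{align}
A large concentric target thus has $\Neff=N_0F^2(ka)$. At large $ka$ it pays to
discard material and keep a ball of radius $a'=z/k$. This gives
$\Neff=N_0z^3F^2(z)/(ka)^3$, with a maximum of about $3.9N_0/(ka)^3$ near
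$z=2.5$. Even then $s_{99}$ grows as $(\Delta m^2)^{3/2}$.

The first way to do better is to divide both materials. Take $m$ equal modules,
each with a ball of radius $a'=am^{-1/3}$ inside a concentric target of volume
$|D|/m$. The flux which a module receives from the others tends to zero with
their separation. Putting $z=ka'$, we obtain from Eqs.~(\ref{neff}) and (\ref{F})
\begin{equation}
\Neff=\Gamma Rm^{-1/3}F^2(z)=zF^2(z)\frac{N_0}{ka}.
\label{array}
\end{equation}
Let $m$ be the smallest integer not below $(2ka/3)^3$, so that $1\le z\le3/2$.
The relative error of Eq.~(\ref{array}) is then $O[(a/R)\ln(R/a)]$, uniformly in
$k$. From $F\ge1-z^2/10$ we get $zF^2\ge0.81$ in this interval, which proves the
lower bound in Eq.~(\ref{main}). At large $ka$ one has $z\to3/2$ and
$zF^2\to0.94$. The array needs no tuning. It is at least as good at every smaller
$k$ for which a module still contains many oscillation lengths.

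The second way needs only one source and one shield. For a fixed source and
$r\to\infty$ in the direction $\bn$,
\begin{equation}
\Phi_k=\frac{{\rm Re}\,[e^{ikr}\hat\rho(k\bn)]+O(1/r)}{4\pi r^2},
\end{equation}
where $\hat\rho({\bf q})=\int\rho(\by)e^{-i{\bf q}\cdot\by}d^3y$. The nuclei
radiate incoherently and the flux is isotropic, but its oscillating part has an
angular pattern like that of an antenna. Let the target extend from the source to
the distance $L(\bn)$, with $\langle L^3\rangle=R^3$, where the brackets denote
the average over directions. In the far-field limit $R\to\infty$,
\begin{equation}
\Neff=\Gamma\langle|\hat\rho(k\bn)|^2L(\bn)\rangle .
\label{far}
\end{equation}
A spherical target gives $N_0S(k)$, with
$S(k)=\langle|\hat\rho(k\bn)|^2\rangle$. For a uniform convex body of fixed shape
$S=O[(ka)^{-4}]$ \cite{BHI}, so in such a target the usual cylinders behave like
the ball. We instead put the target into two opposite cones of small half-angle
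$\beta$. They cover the fraction $\omega\simeq\beta^2/2$ of the sphere and have
length $R\omega^{-1/3}$. Then $\Neff$ is $N_0\omega^{2/3}$ times the mean of
$|\hat\rho|^2$ over the cones.

As the source we take a stack of discs coaxial with the cones. The disc radius
$c$, the period $p$ and the total length $\ell$ are
\begin{equation}
c=\frac{\sqrt2}{k\beta},\quad p=\frac{2\pi}{k(1-\beta^2/4)},\quad
\ell=\frac8{k\beta^2},
\end{equation}
with $\ell$ rounded to a multiple of $p$. Each disc has thickness $p/4$. These
proportions are borrowed from the end-fire antenna and from Knapp's example in
Fourier analysis \cite{Strichartz}. The condition $\pi c^2\ell/4=V$ fixes
$\beta^4=3/(ka)^3$. At the angle $\beta\sqrt\xi$ from the axis the factors due to
the thickness, the radius and the periodicity give, as $\beta\to0$,
\begin{align}
|\hat\rho|^2&\to\frac8{\pi^2}
\left[\frac{2J_1(\sqrt{2\xi})}{\sqrt{2\xi}}\right]^2
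\left[\frac{\sin(1-2\xi)}{1-2\xi}\right]^2\nonumber\\
&\ge\frac8{\pi^2}\left(1-\frac\xi2\right)\left(1-\frac{(1-2\xi)^2}3\right).
\label{pattern}
\end{align}
Within the cones $\xi$ is uniform on $[0,1]$, and the last expression has mean
$16/3\pi^2$. Since $\omega^{2/3}=(3/4)^{1/3}/ka$, the far-field result at large
$ka$ is
\begin{equation}
\Neff\ge0.49\,N_0/ka .
\label{stack}
\end{equation}
A single source, many oscillation lengths long, thus attains the same power as
the array.

The stack is resonant, with a relative bandwidth of order $\beta^2$, and is
suited to testing a specified $\Delta m^2$. To cover all $k\le K$ with one source,
take a single disc of thickness $2/K$ and radius $c=(KV/2\pi)^{1/2}$, and cones
with $\beta=\sqrt2/Kc$. Then $\omega\simeq3/[2(Ka)^3]$ and
$|\hat\rho|^2\ge(1-\xi/2)\sin^21$. In the far field, at large $Ka$,
\begin{equation}
\Neff\ge0.69\,N_0/(Ka)^2\qquad(0<k\le K).
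\label{disc}
\end{equation}
This power is the best possible for one source in the far field. Indeed,
H\"older's inequality and $|\hat\rho|\le1$ turn Eq.~(\ref{far}) into
\begin{equation}
\Neff\le N_0\langle|\hat\rho|^3\rangle^{2/3}\le N_0S^{2/3}(k).
\label{holder}
\end{equation}
Plancherel's theorem gives $\int_0^\infty k^2S\,dk\le2\pi^2/V$. Hence some $k$
between $K/2$ and $K$ has $S\le36\pi/[7(Ka)^3]$, and there
$\Neff\le6.4N_0/(Ka)^2$.

We turn to the upper bound in Eq.~(\ref{main}). We need the Stein--Tomas
restriction inequality \cite{Tomas}. With the sharp constant found by Foschi
\cite{Foschi}, it states that the $L^2$ norm of $\hat f$ on the unit sphere is at
most $2\pi\|f\|_{4/3}$. After rescaling it reads
$\langle|\hat f(q\bn)|^2\rangle\le\pi q^{-3/2}\|f\|_{4/3}^2$. For any part of the
source, that is for $0\le f\le1/V$ with $\int f=\mu$, this gives
\begin{equation}
\langle|\hat f(q\bn)|^2\rangle\le\pi\mu^{3/2}(q^3V)^{-1/2}.
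\label{ST}
\end{equation}
In the far field Eqs.~(\ref{holder}) and (\ref{ST}) yield at once
\begin{equation}
\Neff\le\left(\frac{3\pi}4\right)^{1/3}\frac{N_0}{ka}\approx1.33\,\frac{N_0}{ka}.
\label{farbound}
\end{equation}
For a module with the fractions $\mu_j$ of the source and $v_j$ of the target,
the same bound acquires the factor $\mu_j^{2/3}v_j^{1/3}$. These factors sum to
at most one. So Eq.~(\ref{farbound}) also holds for any set of separate far-field
modules, and at large $ka$ the array (\ref{array}) is within 20\% of the best
$s_{99}$ in that class.

It remains to exclude a gain from the near field, for instance from a source
dispersed throughout the target. Put $\epsilon=(k^3V)^{-1/2}$. We claim that, for
every $\lambda>0$,
\begin{equation}
\int_{\Phi_0\le\lambda}\Phi_k^2\,d^3x\le C\epsilon\sqrt\lambda .
\label{key}
\end{equation}
The idea of applying the restriction inequality cube by cube comes from the work
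of Fefferman and Christ on spherical summation \cite{Fefferman,Christ}. Here the
cubes will be chosen according to the unoscillated flux. The proof has three
steps.

First we soften the kernel at distances below $\tau\ge0$:
\begin{equation}
K_\tau(L)=\min\left(\frac L\tau,1\right)\frac{\cos kL}{4\pi L^2},
\end{equation}
with $K_0$ the original kernel. Its Fourier transform is $M_\tau(q)/q$, where
\begin{align}
M_\tau(q)&=\int_0^\infty\min\left(\frac L\tau,1\right)\cos kL\,\sin qL\,\frac{dL}L
\nonumber\\
&=\tfrac12\left[\gamma(\tau(q+k))+\gamma(\tau(q-k))\right],\nonumber\\
\gamma(v)&={\rm sgn}(v)\int_{|v|}^\infty\frac{1-\cos u}{u^2}\,du .
\end{align}
The function $\gamma$ is odd and monotonic on each half-line. It obeys
$|\gamma|\le\min(\pi/2,2/|v|)$ and $|\gamma'|\le\min(1/2,2/v^2)$ for $v\ne0$. For
$\tau=0$ one has $M_0=\pi/2$ at $q>k$ and $M_0=0$ at $q<k$. By Plancherel's
theorem,
\begin{equation}
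\int\Phi_k^2\le\frac{\pi^2}{4k^2}\int\rho^2\le\frac{\pi^2}4k\epsilon^2 .
\end{equation}
This proves Eq.~(\ref{key}) if $\sqrt\lambda\ge k\epsilon$. We may therefore
assume
\begin{equation}
\lambda/k\le\epsilon\sqrt\lambda .
\label{small}
\end{equation}

Second, we derive two estimates for the softened kernels. We have $M_\tau(0)=0$
and, for $q\le k/2$,
\begin{equation}
|M_\tau'(q)|\le\min\left(\frac\tau2,\frac8{\tau k^2}\right)\le\frac2k .
\label{Mprime}
\end{equation}
The overlap integral of $K_\tau$ and $K_{\tau'}$, centered a distance $d$ apart,
is
\begin{equation}
G_{\tau\tau'}(d)=\frac1{2\pi^2d}\int_0^\infty H(q)\sin qd\;dq,
\end{equation}
with $H=M_\tau M_{\tau'}/q$. The function $H$ vanishes at $0$ and at infinity.
For $q\le k/2$, Eq.~(\ref{Mprime}) gives $|H'|\le12/k^2$. For $q\ge k/2$ the size
and the total variation of each $M$ are at most $C$, and those of $1/q$ are
$2/k$. The total variation of $H$, including its jump at $q=k$, is thus at most
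$C/k$. One integration by parts gives
\begin{equation}
|G_{\tau\tau'}(d)|\le\frac C{kd^2}\qquad\mbox{for all }\tau,\tau'\ge0 .
\label{overlap}
\end{equation}
Next let $\tau>0$ and let $f$ be as in Eq.~(\ref{ST}). Then
\begin{align}
\int(K_\tau*f)^2&=\frac1{2\pi^2}\int_0^\infty M_\tau^2
\langle|\hat f(q\bn)|^2\rangle\,dq\nonumber\\
&\le\frac{\mu^{3/2}}{2\pi\sqrt V}\int_0^\infty\frac{M_\tau^2\,dq}{q^{3/2}}
\le C\epsilon\frac{\mu^{3/2}}\tau .
\label{diag}
\end{align}
In the last step we used $\int M_\tau^2dq\le C/\tau$ for $q\ge k/2$, which holds
because $\gamma$ is square integrable. For $q\le k/2$ we used
Eq.~(\ref{Mprime}) in the form
$M_\tau^2\le q^2(\tau/2)^{1/2}(8/\tau k^2)^{3/2}=16q^2/\tau k^3$.

Third, we divide the source. The flux $\Phi_0$ is continuous and vanishes at
infinity, so the region $\Omega=\{\Phi_0>\lambda\}$ is open and bounded. By
Whitney's decomposition \cite{Stein} it is a union of dyadic cubes $Q$ with
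disjoint interiors and diameters $\tau_Q$, with the following properties:
\begin{itemize}
\item The distance from $Q$ to the complement of $\Omega$ lies between $\tau_Q$
and $4\tau_Q$.
\item Each $Q$ touches at most $12^3$ cubes, whose sides are at least a quarter
of its own. Consequently any point outside $Q$ and these neighbors is at least
$\tau_Q/7$ away from $Q$.
\end{itemize}
Let $\rho_Q$ be the part of $\rho$ in $Q$ and $\mu_Q=\int\rho_Q$. Choose
$\bx_Q\notin\Omega$ within $5\tau_Q$ of all points of $Q$. From
$\Phi_0(\bx_Q)\le\lambda$ we get
\begin{equation}
\mu_Q\le100\pi\lambda\tau_Q^2 .
\label{mass}
\end{equation}
Set $\tau(\by)=\tau_Q$ in $Q$ and $\tau(\by)=0$ outside $\Omega$, and define
\begin{equation}
\Psi(\bx)=\int d^3y\,\rho(\by)K_{\tau(\by)}(|\bx-\by|).
\end{equation}
If $\bx\notin\Omega$, then $|\bx-\by|\ge\tau(\by)$ for all $\by$, so that
$\Psi(\bx)=\Phi_k(\bx)$. The left side of Eq.~(\ref{key}) is therefore at most
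\begin{equation}
\int\Psi^2=\iint\rho(\by)\rho(\by')\,G_{\tau(\by)\tau(\by')}(|\by-\by'|).
\end{equation}
The interchange of integrals is allowed, since the overlap of the absolute values
of two kernels is at most $C/d$.

We split the pairs $(\by,\by')$ into two classes. Those which lie in the same cube
or in touching cubes contribute a sum of scalar products of the functions
$K_{\tau_Q}*\rho_Q$. By the Schwarz inequality and Eqs.~(\ref{diag}) and
(\ref{mass}), this sum is at most
\begin{equation}
C\epsilon\sum_Q\frac{\mu_Q^{3/2}}{\tau_Q}
\le C\epsilon\sqrt\lambda\sum_Q\mu_Q\le C\epsilon\sqrt\lambda .
\end{equation}
For all other pairs we use Eq.~(\ref{overlap}) and integrate first over $\by'$.
If $\by\notin\Omega$, the result is at most $C\Phi_0(\by)/k$. If $\by\in Q$, then
$|\by-\by'|\ge\tau_Q/7$, hence $|\bx_Q-\by'|\le36|\by-\by'|$, and the result is at
most $C\Phi_0(\bx_Q)/k$. In both cases it is at most $C\lambda/k$. Integration
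over $\by$ and Eq.~(\ref{small}) complete the proof of Eq.~(\ref{key}).

Now fix $t>0$. Where $\Phi_0\le t$ we have $\Phi_k^2/\Phi_0\le t$. In each layer
$2^jt<\Phi_0\le2^{j+1}t$ we apply Eq.~(\ref{key}). This gives
\begin{equation}
\int_D\frac{\Phi_k^2}{\Phi_0}\le t|D|+C\epsilon\sum_{j\ge0}
\frac{\sqrt{2^{j+1}t}}{2^jt}\le t|D|+\frac{C\epsilon}{\sqrt t}.
\end{equation}
For $t=(\epsilon/|D|)^{2/3}$ the right side is
$C\epsilon^{2/3}|D|^{1/3}=CR/ka$. With Eq.~(\ref{neff}) this proves
Eq.~(\ref{main}). The optimal sensitivity is thus, up to constant factors,
\begin{equation}
\sin^22\theta_{14}\sim\left(\frac{a\,\Delta m^2}{2E_\nu N_0}\right)^{1/2}.
\label{law}
\end{equation}
At fixed specific activity $N_0\propto V$, so the limit improves as $V^{-1/3}$.
A single ball, in contrast, gains nothing from material added beyond
$ka\approx2.5$.

One may ask how much of this gain survives shielding, resolution and background.
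What follows is an estimate, not a detector study. We keep the $^{51}$Cr activity
of Ref.~\cite{VGN}, $4.1\times10^{17}$ s$^{-1}$, and its running time of 55 days.
Allowing for decay and branching, $N_\nu=9.5\times10^{23}$ neutrinos are emitted
near 750 keV, for which $k=3.39\ {\rm m}^{-1}\,\Delta m^2/{\rm eV}^2$. At the
specific activity reached by BEST, 3.4 MCi in 4 kg of metal \cite{BEST}, one has
$a=7.6$ cm. A stack tuned to 50 eV$^2$ would consist of 34 discs, 9 mm thick and
8.6 cm in diameter, spread over 1.3 m. Its near-field corrections are not small at
laboratory sizes, so we give sensitivities only for the array.

As the target we take 60 t of liquid xenon, so that $R=1.7$ m and
$n_e=7.2\times10^{29}$ m$^{-3}$. With $\sigma=4.9\times10^{-45}$ cm$^2$ this gives
$\Gamma=3.35\times10^5$ m$^{-1}$. We assume a Gaussian position resolution
$\delta=3$ mm. Each ball is enclosed in 27 cm of tungsten, about the mass
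thickness of the tungsten and xenon shield of Ref.~\cite{CHL}. The backgrounds
quoted there, with 90\% of the $^{136}$Xe removed, amount to 19 events per tonne
per day, or $N_B=6.3\times10^4$ in all. We treat them as uniform and known from
running without the source.

Let a fraction $\varphi$ of the active material be shared among $m$ modules. Each
ball then has radius $a'=a(\varphi/m)^{1/3}$, and the xenon extends from
$b=a'+0.27$ m to $R_m=(R^3/m+b^3)^{1/3}$. Summed over the modules, the signal and
background per unit radius are $\varphi\Gamma$ and $3mN_Br^2/R^3$. The background
multiplies the information at each radius by the local signal fraction. Replacing
$\cos^2kr$ by $1/2$ we find
\begin{align}
\Neff\approx{}&0.9\,\varphi\Gamma F^2(ka')\,e^{-k^2\delta^2}\nonumber\\
&\times r_B\left(\arctan\frac{R_m}{r_B}-\arctan\frac b{r_B}\right),
\label{real}
\end{align}
with $r_B^2=\varphi\Gamma R^3/3mN_B$. The factor 0.9 allows for the 430 keV lines,
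counted as a 5\% background, and for the 5 keV splitting of the main line. The
results are given in Table~\ref{tab}.

\begin{table}[htbp]
\caption{Estimated 99\% sensitivity to $\sin^22\theta_{14}$ with free
normalization, from Eqs.~(\ref{s99}) and (\ref{real}). The same source material
and target mass are available in all columns. The arrays use $\varphi=1$. The
single ball is cut down to $ka'=2.8$ whenever $ka$ is larger, which is close to
its optimum with this background.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$\Delta m^2$ (eV$^2$)&$ka$&single ball&$m=27$&$m=64$\\
\hline
10&2.6&0.030&0.039&0.056\\
20&5.2&0.11&0.050&0.064\\
30&7.7&0.26&0.080&0.082\\
40&10.3&0.54&0.18&0.12\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Up to about 10 eV$^2$ the single ball is adequate. At 20, 30 and 40 eV$^2$ the
better array gains factors of about 2, 3 and 4. For comparison, the much lighter
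gaseous detector of Ref.~\cite{VGN}, with its quoted $1.59\times10^4$ events, has
at best $s_{99}\approx0.07$ when the normalization is free. At a resolution of
0.1 m it loses all sensitivity to the pattern near 7 eV$^2$.

The table neglects residual $\gamma$ rays from the sources, radioactivity of the
module walls and the flux from neighboring modules. Each module needs about 2 t
of tungsten. Since $b$ and $\delta$ do not shrink with the oscillation length,
they eventually end the scaling (\ref{law}). The value $\Delta\chi^2=9.21$ is only
approximate for an oscillation search \cite{CHS}. Finally, we do not claim that
these figures supersede the kinematic limits of KATRIN \cite{KATRIN}. The gain is
over earlier ways of observing the oscillation curve itself.

In conclusion, the size of the source need not set the shortest observable
oscillation length. For given amounts of source and target material, the smallest
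detectable $\sin^22\theta_{14}$ can be made to grow as $(\Delta m^2)^{1/2}$,
instead of the $(\Delta m^2)^{3/2}$ or $(\Delta m^2)^2$ of the compact source. An
array achieves this over a range of $\Delta m^2$, and a tuned stack of discs
achieves it with a single source. By Eq.~(\ref{main}), no other geometry can
improve the exponent. A further gain in the exponent would require additional
information, such as the absolute normalization or the recoil direction.

\end{document}
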